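\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\U{\mathbb{U}}
\def\PP{\mathbb{P}}
\def\E{\mathbf{E}}
\def\ovQ{\overline{\Q}}
\def\ovF{\overline{\mathbb{F}}_p}
\def\Kab{\K^{\mathrm{ab}}}
\def\Kr{\K^{\mathrm{rad}}}
\def\Qur{\Q_p^{\mathrm{ur}}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\Gal{\mathrm{Gal}}
\def\Tr{\mathrm{Tr}}
\def\hgt{\mathrm{ht}}
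\def\rd{\mathrm{rd}}
\def\eps{\varepsilon}

\begin{document}

\title{On radicals in orbits of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R18, 11R20, 12E25, 37P05}

\begin{abstract}
Let $h$ be a rational function of degree at least two over a number field $\K$, not conjugate to a power or Chebyshev map. We show that the field generated by all radicals over $\K$ contains only finitely many points which some iterate $h^{(k)}$, $k\ge2$, sends to an element of bounded height in a given multiplicative group of finite rank. One can allow $k=1$ if $h$ has at least three distinct zeros and poles. Neither condition on $h$ can be dropped. This extends Ostafe's theorem on roots of unity in orbits beyond abelian extensions, with no condition on degrees, and solves her problem on the roots of a fixed integer.
\end{abstract}

\maketitle

\section{Introduction and statements}

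\subsection{Motivation}
Let $h=f/g$ be a rational function over a number field $\K$. We view it as a self-map of $\PP^1$ and write $h^{(k)}$ for its iterates. Ostafe~\cite[Theorem~1.2]{Ost} proved that only finitely many points of the cyclotomic closure $\K^c$ are sent to a root of unity by some $h^{(k)}$, $k\ge1$, under three assumptions: $h$ is not special, $\deg f>\deg g+1$, and $f(X)-Y^mg(X)$ has no root in $\K^c(Y)$ for $1\le m\le\deg f$. The proof rests on Loxton's theorem~\cite{Lox} and on the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier~\cite{DZ}.

Chen~\cite{Chen} replaced roots of unity by algebraic integers of bounded house, keeping the field $\K^c$ and the degree condition. Ferraguti, Ostafe and Zannier~\cite{FOZ} showed that the abelian points of a backward orbit generate a finitely ramified extension. Recently Ji, Song and Xie~\cite{JSX}, and independently Ferraguti and Pagano~\cite{FP}, proved that a backward orbit has finitely many abelian points unless $h$ is special or a Latt\`es map. Together with~\cite{DZ}, this already removes the degree condition from Ostafe's theorem for the remaining maps.

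All these results concern abelian extensions. In~\cite[Section~1.3]{Ost} Ostafe also proposed to prove, for $a\in\N$, the finiteness of
$$
S_{h,a}=\{\alpha\in\K(\U_a)\mid h^{(k)}(\alpha)\in\U_a\text{ for some }k\ge1\},
$$
where $\U_a$ is the set of all roots, of all orders, of $a$. The earlier tools do not apply here. The known analogue of Loxton's theorem for the splitting field of $X^N-a$ depends on $N$, see~\cite{Mel}, and the arguments of~\cite{FP,JSX} use that Frobenius elements are central. We solve this problem for all groups of finite rank and over the field of all radicals.

\subsection{Notation, conventions and definitions}
A \emph{radical} over $\K$ is a number $t\in\ovQ^*$ with $t^n\in\K$ for some $n\ge1$. We write:
\begin{itemize}
\item[] $\U$, $\mu_n$: the groups of all roots of unity and of $n$th roots of unity;
\item[] $\K^c=\K(\U)$, and $\Kab$ for the maximal abelian extension of $\K$;
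\item[] $\Kr$: the field generated by all radicals over $\K$, and $\LL=\Kab\Kr$;
\item[] $\hgt$: the absolute logarithmic Weil height;
\item[] $\Gamma$: a subgroup of $\ovQ^*$ of finite rank, that is, $\dim_\Q\Gamma\otimes\Q<\infty$;
\item[] $\Gamma_B=\{\gamma\in\Gamma\mid\hgt(\gamma)\le B\}$, where $B\ge0$.
\end{itemize}

\begin{definition}
A rational function $h$ of degree $d\ge2$ is \emph{special} if it is conjugate over $\ovQ$ to $X^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. It is a \emph{Latt\`es map} if $h\circ\varphi=\varphi\circ\psi$ for an elliptic curve $\mathcal E$ and non-constant morphisms $\varphi:\mathcal E\to\PP^1$ and $\psi:\mathcal E\to\mathcal E$.
\end{definition}

Curves are smooth, projective and geometrically irreducible unless they are given by equations. We often argue by contradiction with an infinite sequence, and pass to subsequences freely. Implied constants do not depend on the term of the sequence. Ultraproducts, and the words ``almost all'', refer to a non-principal ultrafilter on the sequence. An ultraproduct of fields $\ovF$ with $p\to\infty$ is isomorphic to $\C$, and we identify the two.

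\subsection{Main results}
For $k_0\ge1$ put
$$
\cS_h(k_0)=\{\alpha\in\Kr\mid h^{(k)}(\alpha)\in\Gamma_B\text{ for some }k\ge k_0\}.
$$

\begin{theorem}\label{thm:main}
Let $h\in\K(X)$ be a non-special rational function of degree at least $2$, let $\Gamma$ have finite rank and let $B\ge0$. Then $\cS_h(2)$ is finite. If $h^{-1}(\{0,\infty\})\subseteq\PP^1(\ovQ)$ has at least three points, then $\cS_h(1)$ is finite. If $h$ is not a Latt\`es map, both statements hold with $\LL$ in place of $\Kr$.
\end{theorem}

Both conditions on $h$ are necessary once $\K$ is large enough, already for $\Gamma=\U$; see Section~\ref{sec:comm}. Ostafe's theorem corresponds to $\Gamma=\U$ and $\alpha\in\K^c$, where her hypothesis on $f(X)-Y^mg(X)$ settles the case $k=1$ by~\cite{DZ}. The set $\U_a$ has bounded height and lies in a group of rank at most one, so we obtain:

\begin{corollary}
Let $h\in\K(X)$ be non-special of degree at least $2$, with at least three distinct zeros and poles in $\PP^1$. Then $S_{h,a}$ is finite for every $a\in\K^*$.
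\end{corollary}

Theorem~\ref{thm:main} follows from two results. The first extends the irreducibility theorem of~\cite{DZ} from roots of unity to radicals.

\begin{theorem}\label{thm:HIT}
Let $\pi:\cC\to\PP^1$ be a non-constant morphism of curves over $\K$ with a branch point outside $\{0,\infty\}$. Then only finitely many $P\in\cC(\LL)$ satisfy $\pi(P)\in\Gamma_B$.
\end{theorem}

The second extends the finiteness results of~\cite{FP,JSX} for backward orbits.

\begin{theorem}\label{thm:back}
Let $h\in\K(X)$ be non-special of degree at least $2$, and let $\beta\in\PP^1(\ovQ)$. Then only finitely many $\alpha\in\Kr$ satisfy $h^{(k)}(\alpha)=\beta$ for some $k\ge0$. If $h$ is not a Latt\`es map, the same holds in $\LL$.
\end{theorem}

For Theorem~\ref{thm:HIT} we expand a coordinate of $P$ in powers of $\pi(P)$. As in Loxton's work, we compare the mean square of the coefficients with their denominators. This fails in one borderline case, where the coefficients resemble those of a Gauss sum, and there we use Stepanov's method. For Theorem~\ref{thm:back} we use wild ramification and equidistribution to produce large abelian normal subgroups in the monodromy groups of the iterates. The use of inertia elements which move every point only slightly goes back to Amoroso and Zannier~\cite{AZ}, and it is combined with equidistribution in~\cite{FP}.

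\section{Preliminaries}

\subsection{Radical and cyclotomic extensions}
Let $\chi$ be the cyclotomic character. If $t^n\in\K$ and $\tau\in\Gal(\ovQ/\K)$ fixes $\mu_n$, then
\begin{equation}\label{eq:conj}
\sigma\tau\sigma^{-1}(t)=\tau^{\chi(\sigma)}(t),\qquad\sigma\in\Gal(\ovQ/\K).
\end{equation}
Thus $\Gal(\ovQ/\K)$ acts through $\chi$ on the abelian groups $\Gal(\LL/\Kab)$ and $\Gal(\Kr/\K^c)$. The next lemma is a weak form of a theorem of Schinzel~\cite{Sch}.

\begin{lemma}\label{lem:schinzel}
Let $w=\#(\U\cap\K)$. Every radical $\eta\in\Kab$ satisfies $\eta^w\in\U\K^*$.
\end{lemma}

\begin{proof}
Suppose that $\eta^n\in\K$ and put $c_\sigma=\sigma\eta/\eta\in\mu_n$. From $\sigma\tau\eta=\tau\sigma\eta$ we get $c_\tau^{\chi(\sigma)-1}=\tau c_\sigma/c_\sigma$. Modulo $n$, the number $w$ is an integer combination of the $\chi(\sigma)-1$. So there is $\zeta\in\U$ with $c_\tau^w=\tau\zeta/\zeta$ for all $\tau$, that is, $\eta^w/\zeta\in\K$.
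\end{proof}

We use~\cite[Corollary~1]{DZ} in the following form; see also~\cite[Lemma~2.1]{Ost}.

\begin{lemma}\label{lem:DZ}
For $\pi$ as in Theorem~\ref{thm:HIT}, only finitely many $P\in\cC(\K^c)$ have $\pi(P)\in\U$.
\end{lemma}

\subsection{Differents of local fields}
On $\ovQ_p$ we normalise $v(p)=1$ and $|z|=p^{-v(z)}$. Let $k'/k$ be a finite extension of discretely valued fields between $\Q_p$ and $\ovQ_p$. We write $\delta(k'/k)$ for the valuation of its different and $e(k)$ for the absolute ramification index. The function $\delta$ is additive in towers, and by~\cite[Chapter~III]{Ser}
\begin{equation}\label{eq:diff}
\delta(k'/k)\le v\Bigl(\frac{e(k')}{e(k)}\Bigr)+\frac1{e(k)},\qquad
v(\Tr_{k'/k}z)\ge v(z)+\delta(k'/k)-\frac1{e(k)}.
\end{equation}
The following use of K\"ahler differentials is in the spirit of Fontaine~\cite{Fon}.

\begin{lemma}\label{lem:lower}
If $\gamma\in\ovQ_p^*$ is conjugate over $\Q_p$ to $\zeta\gamma$, where $\zeta$ has order $p^m$, then $\delta(\Q_p(\gamma)/\Q_p)\ge m-2$.
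\end{lemma}

\begin{proof}
We may assume that $m\ge1$ and $0\le v(\gamma)<1$. Let $\cO$ be the ring of integers of $\Q_p(\gamma,\zeta)$. In $\Omega_{\cO/\Z_p}$, the different of $\Q_p(\gamma)$ kills $d\gamma$ and $d(\zeta\gamma)$, hence also $\gamma\,d\zeta$. The map $\cO\otimes\Omega_{\Z_p[\zeta]/\Z_p}\to\Omega_{\cO/\Z_p}$ has cokernel $\Omega_{\cO/\Z_p[\zeta]}$. Comparing lengths by the additivity of $\delta$, we see that it is injective. So the annihilator of $d\zeta$ has valuation $\delta(\Q_p(\zeta)/\Q_p)\ge m-1$.
\end{proof}

Let $\Qur$ be the maximal unramified extension of $\Q_p$, with ring of integers $\cO_0$.

\begin{lemma}\label{lem:monogenic}
Let $p$ be odd and let $\gamma$ be a unit with a positive power in $\Qur$. Then the ring of integers of $\Qur(\gamma)$ is $\cO_0[\gamma]$. If $\gamma^p\notin\Qur$, then $e(\Qur(\gamma^p))\ge p-1$ and $\delta(\Qur(\gamma)/\Qur(\gamma^p))=1$.
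\end{lemma}

\begin{proof}
Assume that $\gamma\notin\Qur$. Dividing by a unit of $\cO_0$, we may assume that $v(\gamma-1)>0$. There is a least $i\ge1$ with $a=\gamma^{p^i}\in\Qur$. If $v(a-1)=1$, then $v(\gamma^{p^{i-1}}-1)=1/p$. Otherwise $a=c^p$ with $c\in1+p\cO_0$, so $\gamma^{p^{i-1}}/c$ is a primitive $p$th root of unity and $v(\gamma^{p^{i-1}}-1)=1/(p-1)$. In both cases $\gamma^{p^{i-1}}-1$ is a uniformiser of the field it generates. Each further $p$th root divides this valuation by $p$. Hence each further step has degree $p$, and $\gamma-1$ is a uniformiser. For $i\ge2$ the different of the last step is generated by $p\gamma^{p-1}$.
\end{proof}

\subsection{Shifts of a Laplace transform}

\begin{lemma}\label{lem:laplace}
Let $\psi\in\C[T]$ have degree divisible by $r$ and not be an $r$th power. Let $\theta\in\C$ and $\mu\in\Q\setminus\Z$. Suppose that near $s=0$
$$
f(s)=\psi(e^s)^{1/r}(s-\theta)^{-\mu}=\sum_{i\ge0}f_is^{\rho+i},\qquad\rho>0,
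$$
and put $\cG(J)=\sum_{i\ge0}f_i\,(\rho+1)\cdots(\rho+i)\,J^{-\rho-i-1}$. Then the formal series $\cG(J),\ldots,\cG(J+m)$ satisfy no non-trivial homogeneous polynomial relation over $\C$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a relation of degree $D$. Choose a ray from $0$ in the right half-plane which meets no other singularity of $f$, and let $\cG^*(J)=\int e^{-Js}f(s)\,ds$ along it. Up to a constant factor, $\cG$ is the termwise transform of $f$. The function $\Pi(\cG^*(J),\ldots,\cG^*(J+m))$ is the transform of a linear combination of convolutions of the functions $e^{-ls}f(s)$, $0\le l\le m$. This combination is holomorphic in a sector around the ray, and its convergent expansion at $0$ vanishes by hypothesis. So the relation holds for $\cG^*$.

For $\Re s$ large we have $\psi(e^s)^{1/r}=\sum_{l\le l_0}b_le^{ls}$; put $b_l=0$ for $l>l_0$. For a point $s_0$ far along the ray, the formula for the incomplete gamma function gives
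$$
\int_{s_0}^{s_0+\infty}e^{-zs}(s-\theta)^{-\mu}ds=\omega(z)+\text{an entire function},\qquad\omega(z)=c\,z^{\mu-1}e^{-\theta z},\quad c\ne0.
$$
Put $\mathbf b_l=(b_l,\ldots,b_{l+m})$. For every integer $l_1$, the vector $(\cG^*(J+i))_{0\le i\le m}$ is then the sum of $\sum_{l>l_1}\omega(J-l)\mathbf b_l$ and a function holomorphic in $\Re J>l_1$.

Continuation around the integer $l>l_1$ multiplies $\omega(J-l)$ by $e^{2\pi i\mu}\ne1$ and fixes the other terms. Apply to the relation the operators ``continuation minus identity'' at $D$ distinct integers $l$. We find that the symmetric $D$-linear form of $\Pi$ vanishes on any $D$ vectors $\mathbf b_l$ with distinct indices.

Since $\psi^{1/r}$ is not rational, no tail of $(b_l)$ satisfies a linear recurrence. So the $\mathbf b_l$ with $l<l'$ span $\C^{m+1}$ for every $l'$. They therefore contain $D$ bases with disjoint sets of indices, and $\Pi=0$.
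\end{proof}

\subsection{Equidistribution and symmetries of Julia sets}
Let $h\in\K(X)$ have degree at least $2$, and fix an embedding $\ovQ\subset\C_p$. The Berkovich Julia set $\cJ_p$ of $h$ is the support of its equilibrium measure. It is totally invariant, and it is not contained in $\PP^1(\ovQ)$ because this measure does not charge classical points~\cite[Chapter~10]{BR}. We need a case of the equidistribution theorem~\cite{CL}, \cite[Theorem~3.1]{Yuan}.

\begin{lemma}\label{lem:equi}
Let $x:\cC\to\PP^1$ be a non-constant morphism of curves over a number field $\K_1\supseteq\K$. Let $P_n\in\cC(\ovQ)$ be distinct points such that the canonical height of $x(P_n)$ with respect to $h$ tends to $0$. Then the Galois orbits of the $P_n$ over $\K_1$ equidistribute, in the Berkovich curve of $\cC$ over $\C_p$, towards the normalised pull-back of the equilibrium measure. This pull-back has support $x^{-1}(\cJ_p)$.
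\end{lemma}

We also need Levin's theorem~\cite[Theorem~1]{Lev}; see~\cite[Theorem~2.1]{DFG}.

\begin{lemma}\label{lem:levin}
Let $\mu_h$ be the measure of maximal entropy of $h$ on $\PP^1(\C)$, and let $U$ be a disc centred on the Julia set. Suppose that there is an infinite normal family of holomorphic maps $\sigma:U\to\PP^1(\C)$ with $\sigma^*\mu_h=\mu_h$ and with no constant limit. Then $h$ is special or a Latt\`es map.
\end{lemma}

The count of fixed points in the next proof is familiar from the genus zero problem~\cite{GT}.

\begin{lemma}\label{lem:affine}
Fix $s\ge1$. Suppose that there are rational functions $A$ of unbounded degree such that some iterate of $h$ has the form $A'\circ A$, and the monodromy group of $A$ has a regular abelian normal subgroup with at most $s$ generators. Then $h$ is special or a Latt\`es map.
\end{lemma}

\begin{proof}
Take a sequence with $N=\deg A\to\infty$. The monodromy group $H$ is a group of affine transformations of an abelian group $V$ of order $N$, and it contains the translations. Let $g_1,\ldots,g_k$ be the branch cycles, and let $\mathrm{cyc}(g)$ be the number of cycles of $g$. By the Riemann--Hurwitz formula,
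$$
\sum_i\bigl(1-\mathrm{cyc}(g_i)/N\bigr)<2.
$$
A non-trivial affine map fixes at most $N/2$ points, so $k<8$. We take $k$ constant.

If $g\in H$ fixes at least $\eps N$ points, then the differences $g(z)-z$ form a subgroup of order at most $1/\eps$. So $g$ acts trivially on $V/V[e]$ for some $e$ depending only on $\eps$. Let $e_i\le\infty$ be the least $j\ge1$ such that, for some fixed $e$ and almost all $A$, the element $g_i^j$ acts trivially on $V/V[e]$. For fixed $j<e_i$, the proportion of points on $j$-cycles of $g_i$ tends to $0$ along the ultrafilter. Hence $\sum_i(1-1/e_i)\le2$.

So for a fixed $e$ and almost all $A$, the group induced by $H$ on $\overline V=V/V[e]$ is a quotient of a finite or Euclidean orbifold group. It therefore has an abelian subgroup of index at most $60$. An element $g$ of this subgroup which fixes $0$ commutes with the translations by $60!\,\overline V$, so $g(z)-z\in\overline V[60!]$ for all $z$. Thus the stabiliser of $0$ in $H$ has orbits of size at most $C=60\,(60!\,e)^s$ on $V$.

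This says that the components of the curve $A(X)=A(Y)$ have degree at most $C$ in each variable. As $N\to\infty$, we get infinitely many irreducible curves of bounded bidegree, each contained in some curve $h^{(m)}(X)=h^{(m)}(Y)$. For each of them, only boundedly many values of $X$ are branch points or correspond to $Y\in\{0,1,\infty\}$. Along a subsequence, a fixed disc $U$ centred on the Julia set avoids these values.

Choose on each curve a branch $Y=\sigma(X)$ over $U$. These branches are distinct, and they form a normal family by Montel's theorem. They satisfy $\sigma^*\mu_h=\mu_h$ because $h^{(m)}\circ\sigma=h^{(m)}$. No limit is constant, since $\mu_h(\sigma(U'))\ge\mu_h(U')/C$ for every disc $U'\subseteq U$ and $\mu_h$ has no atoms. Now apply Lemma~\ref{lem:levin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:HIT}}

\subsection{Reductions}
We may enlarge $\K$ and $\Gamma$. So we assume that $\Gamma$ consists of all roots of the $S$-units of $\K$, for a finite set of places $S$ containing the archimedean ones. In this section $d=\deg\pi$. Call $\pi$ \emph{admissible} if $d\ge2$ and $\pi$ is unramified over $0$ and $\infty$.

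\begin{prop}\label{prop:HIT}
If $\pi$ is admissible, then
\begin{itemize}
\item[(A)] only finitely many $\gamma\in\Gamma_B$ have a preimage in $\cC(\K(\gamma))$;
\item[(B)] only finitely many $\gamma\in\Gamma_B$ have a preimage in $\cC(\Kab(\gamma))$.
\end{itemize}
\end{prop}

This implies Theorem~\ref{thm:HIT}. Indeed, let $P\in\cC(\LL)$ lie over $\gamma\in\Gamma_B$ and put $m=d!$. By Kummer theory, $\Kab(P)$ is generated over $\Kab$ by radicals whose $m$th powers have the form $\gamma^i\eta$ with $\eta\in\Kab$. By Lemma~\ref{lem:schinzel}, $P$ is defined over $\K(\mu_{mw})^{\mathrm{ab}}(\gamma^{1/m})$. The pair $(P,\gamma^{1/m})$ lies on the pull-back of $\pi$ by $t\mapsto t^m$. The normalised components of this pull-back are unramified over $0$ and $\infty$, by Abhyankar's lemma. They have degree at least $2$, since $\pi$ has a branch point elsewhere. We apply (B) to them over a larger number field.

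Once (A) is known for all admissible covers, it is enough to prove (B) for cyclic ones. Let $\widehat\cC\to\PP^1$ be the Galois closure of $\pi$, with group $G$, and assume that everything is defined over $\K$. The Galois group of the fibre over an unbranched $\gamma$ is a subgroup $G_\gamma\subseteq G$, and $\widehat\cC/G_\gamma$ has a $\K(\gamma)$-point over $\gamma$. By (A), $G_\gamma=G$ with finitely many exceptions. So if (B) fails, then $\pi$ is an abelian cover. Passing to a quotient, we may assume in (B) that $\cC$ is
\begin{equation}\label{eq:cyclic}
y^r=\phi(t),\qquad r\text{ prime},\quad\phi\in\cO_\K[T],\quad\phi(0)\ne0,\quad r\mid\deg\phi,
\end{equation}
where $\phi$ is not an $r$th power over $\ovQ$. We may also assume that $\K$ contains $\mu_r$ and the roots of $\phi$, and that the points in question are not defined over $\K(\gamma)$.

We now suppose that (A), or this case of (B), fails for an infinite sequence of $\gamma$. Put $n=[\Kab(\gamma):\Kab]$. Along a subsequence, either $n$ is bounded, or a fixed prime divides $n$ to a power tending to infinity, or $n$ has a prime factor $p\to\infty$.

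\subsection{Bounded $n$}
By Lemma~\ref{lem:schinzel} and Northcott's theorem, the numbers $\gamma$ lie in finitely many cosets of $\U$. After enlarging $\K$ and rescaling $t$, we have $\gamma=\zeta\in\U$. Now (A) follows from Lemma~\ref{lem:DZ}.

For (B) we use a conjugation argument; compare~\cite{OSSZ}. Fix a prime $\ell>\deg\phi$ which splits completely in $\K$. There is $\sigma\in\Gal(\Kab/\K)$ with $\sigma\zeta=\xi\zeta^e$, where $\xi\in\mu_\ell$, $e\in\{1,\ell\}$ and $(\xi,e)\ne(1,1)$. Namely, take an inertia element at $\ell$ if $\ell^2$ divides the order of $\zeta$, and a Frobenius element otherwise. If $y\in\Kab$ and $y^r=\phi(\zeta)$, then $\sigma y/y$ is fixed by $\Gal(\Kab/\K(\zeta))$. So the curve $z^r=\phi(\xi t^e)/\phi(t)$ has a $\K^c$-point over $\zeta$. Since $\ell>\deg\phi$, the right-hand side has a zero or pole outside $\{0,\infty\}$ of order prime to $r$. This contradicts Lemma~\ref{lem:DZ}.

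\subsection{Expansions in powers of $\gamma$}
Write $\cC$ as $F(t,y)=0$, where $F\in\cO_\K[T,Y]$ is absolutely irreducible and monic of degree $d$ in $Y$. In (B) we use~\eqref{eq:cyclic}. From now on $y\in\Kab(\gamma)$ denotes the given root of $F(\gamma,Y)$.

An absolute value of the radical $\gamma$ depends only on the underlying place of $\K$. Since $\hgt(\gamma)\le B$, these values are bounded at $S$, and they equal $1$ elsewhere. After scaling $y$ by a fixed integer, we may assume that $y$ is an algebraic integer whose conjugates are bounded by a constant $H$.

Let $q>1$ be a power of a prime $p$, with $q\mid n$. We can write uniquely
$$
y=\sum_{j=0}^{q-1}y_j,\qquad y_j=c_j\gamma^j,\quad c_j\in\Kab(\gamma^q).
$$
We read the index of $y_j$ modulo $q$ and put $\Upsilon(Z)=\sum_jy_jZ^j$. For $\zeta\in\mu_q$ the number $\Upsilon(\zeta)$ is a conjugate of $y$, and
\begin{equation}\label{eq:F}
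F(\gamma\zeta,\Upsilon(\zeta))=0.
\end{equation}
Let $\E_\infty$ and $\E_p$ denote the means over all embeddings of a sufficiently large number field into $\C$ and into $\ovQ_p$. By Fourier inversion and Parseval's identity,
\begin{equation}\label{eq:parseval}
qy_j\text{ is an algebraic integer},\qquad\sum_j\E_\infty|y_j|^2\le H^2.
\end{equation}
If $z\ne0$ is integral away from $p$, then concavity and the product formula give
\begin{equation}\label{eq:product}
\tfrac12\log\E_\infty|z|^2\ge\E_\infty\log|z|\ge-\E_p\log|z|.
\end{equation}

Put $E=\K(\gamma,y)$ and $E'=\K(\gamma^q,c_0,\ldots,c_{q-1})$. By uniqueness of the expansion, $E'\subseteq E$. Thus $E=E'(\gamma)$ has degree $q$ over $E'$, we have $[E':\K(\gamma^q)]\le d$, and $qc_j=\Tr_{E/E'}(\gamma^{-j}y)$. Given a $p$-adic embedding, let $k$ be the completion of $E'$, and let $k'$ run over the completions of $E$ above it. By~\eqref{eq:diff},
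\begin{equation}\label{eq:loss}
v(y_j)\ge\min_{k'}\delta(k'/k)-v(q)-1/e(k).
\end{equation}

\begin{lemma}\label{lem:sparse}
If $\E_p\log\max_j\{1,|y_j|\}\le C$, then $q$ is bounded in terms of $C$, $H$ and $F$.
\end{lemma}

\begin{proof}
By~\eqref{eq:parseval} and~\eqref{eq:product}, at most $H^2e^{2C}$ of the $y_j$ are non-zero. Suppose that $q$ is large. By Dirichlet's theorem there are $0<u<q$ and integers $u_j\equiv uj\pmod q$ with $|u_j|<q/(2\deg F)$, for $j=1$ and for all $j$ with $y_j\ne0$. The Laurent polynomial $F(\gamma Z^{u_1},\sum y_jZ^{u_j})$ vanishes on $\mu_q$ by~\eqref{eq:F}, so it is zero. As $u_1\ne0$, the map $\pi$ is a subcover of $Z\mapsto\gamma Z^{u_1}$. It is then totally ramified over $0$, which is false.
\end{proof}

\subsection{High powers of a fixed prime}
Let $p$ be fixed and $p^l\mid n$ with $l\to\infty$. Fix $q=p^i$. The implied constants in this subsection do not depend on $i$.

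Given a $p$-adic embedding, let $p^m$ be the largest order of $\sigma\gamma/\gamma$ for $\sigma$ in the wild inertia group of the completion of $\K$. Suppose that $m>i$. Then each $\zeta\gamma$, $\zeta\in\mu_q$, gives the same $m$, so $\delta(k'/\Q_p)\ge m-2$ for all $k'$ by Lemma~\ref{lem:lower}. The orbit of $\gamma^q$ under wild inertia has at most $p^{m-i}$ elements. Hence $v(e(k))\le m-i+O(1)$, and $\delta(k/\Q_p)\le m-i+O(1)$ by~\eqref{eq:diff}. Now~\eqref{eq:loss} gives $v(y_j)\ge-O(1)$.

If $m\le i$, then $\gamma^q$ is tamely ramified over the completion of $\K$. The maximal tame extension of this completion contains finitely many roots of unity of $p$-power order. So this happens for only $O(q)$ of the $p^l$ conjugates $\zeta\gamma$, $\zeta\in\mu_{p^l}$. For these we use $v(y_j)\ge-i$. Altogether
$$
\E_p\log\max_j\{1,|y_j|\}=O(1+iq/p^l).
$$
Taking first $q$ and then $l$ large contradicts Lemma~\ref{lem:sparse}.

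\subsection{Large primes}
From now on $q=p\mid n$ and $p\to\infty$. In particular $p>d$, the prime $p$ is unramified in $\K$, and $\gamma$ is a unit above $p$.

Suppose first that $p^2$ divides the order of $\gamma$ modulo $\K^*$. Then some power $\eta$ of $\gamma^p$ satisfies $\eta\notin\K$ and $\eta^p\in\K$. It has at least $p-1$ conjugates over $\K$, all in $\eta\mu_p$, and an embedding maps at most one of them into $\Qur$. So $\gamma^p\in\Qur$ for a proportion at most $1/(p-1)$ of the embeddings, and there $v(y_j)\ge-1$. For the other embeddings, $k\Qur$ is tame over $\Qur(\gamma^p)$. Lemma~\ref{lem:monogenic}, \eqref{eq:diff} and~\eqref{eq:loss} then give $v(y_j)\ge-2/(p-1)$. This contradicts Lemma~\ref{lem:sparse}.

Hence $a=\gamma^p$ has order prime to $p$ modulo $\K^*$, and every embedding maps $a$ into $\Qur$. Call an embedding \emph{good} if it maps all the $c_j$ into $\Qur$, and \emph{bad} otherwise. In (A) we have $c_j\in\K(a)$, so all embeddings are good.

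\begin{lemma}\label{lem:bad}
If there are bad embeddings, we may assume the following.
\begin{itemize}
\item[(i)] We have $a\in\K$, and all $c_j$ lie in $\kappa\K$ for some $\kappa$ with $\kappa^r\in\K^*$. An embedding is bad exactly when $v(\kappa)\notin\Z$.
\item[(ii)] In a bad embedding, $\gamma$ reduces to a root of $\phi$, and $v(y_j)\ge-\lambda$, where $\lambda\in(0,1)$ is the fractional part of $-v(\kappa)$.
\item[(iii)] The mean of $\lambda$ over the bad embeddings is at most $1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We are in the case~\eqref{eq:cyclic}. A generator of $\Gal(E/\K(\gamma))$ multiplies $y$, hence each $c_j$, by the same $r$th root of unity. Let $\kappa$ be a non-zero $c_j$. Then $\kappa^r$ and all $c_j/\kappa$ lie in $E'\cap\K(\gamma)=\K(a)$. Units of $\cO_0$ are $r$th powers, so an embedding is bad exactly when $v(\kappa)\notin\Z$.

Fix a bad embedding, and choose a root $\gamma_1$ of $X^p-a$ of degree $1$ or $p$ over $\Qur$. Then $\phi(\gamma_1)\in\kappa^r\Qur(\gamma_1)^r$ is not a unit. So $\gamma_1$, and with it $\gamma$, reduces to a root of $\phi$.

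Let $M$ be the Galois closure of $\K(a)/\K$. The inertia groups above $p$ in $\Gal(\Kab M/\K)$ act trivially on $M$, so they are central. Since $\kappa\in\Kab M$, all embeddings which agree on $\K$ with a bad one are bad. Thus all conjugates of $a$ over $\K$ reduce to $p$th powers of roots of $\phi$. They differ by roots of unity of order prime to $p$, so their reductions are distinct. Hence $[\K(a):\K]\le\deg\phi$.

The norm of $a$ to $\K$ is $a^{[\K(a):\K]}$ times a root of unity of bounded degree. So a fixed power of $a$ is an $S$-unit of $\K$, and all the numbers $a$ lie in one number field. We enlarge $\K$ to this field and keep the same $c_j$.

The bound in (ii) holds because $v(y_j)\ge-1$ and $v(y_j)\equiv-\lambda$ modulo $\Z$. Replacing $(y,\phi)$ by $(y^{r-1},\phi^{r-1})$ replaces $\lambda$ by $1-\lambda$, which gives (iii).
\end{proof}

\subsection{The case where some embedding is good}
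In a good embedding there is $z_0\in\mu_p$ such that
\begin{equation}\label{eq:rankone}
y_{j-1}-z_0y_j\text{ is integral for all }j.
\end{equation}
Indeed, $\sum c_jX^j\in\Qur[X]$ takes integral values at the roots of $X^p-a$. If $X^p-a$ is irreducible over $\Qur$, then the $c_j$ are integral by Lemma~\ref{lem:monogenic}. Otherwise $X^p-a=(X-\gamma_0)\Psi$ with $\Psi$ irreducible. By the same lemma, $\sum c_jX^j$ is congruent modulo $\Psi$ to an element of $\cO_0[X]$. Multiplying by $X-\gamma_0$ gives~\eqref{eq:rankone} with $z_0=\gamma_0/\gamma$.

Let $\Delta$ be a determinant with three rows of the form $(y_j,y_{j+1},y_{j+2})$. In a good embedding $|\Delta|\le p$, by~\eqref{eq:rankone} and column operations. In a bad one $|\Delta|\le p^{3\lambda}$. The good embeddings have proportion at least $1/[\K:\Q]$. So if $\Delta\ne0$, then
$$
\E_p\log|\Delta|\le\Bigl(\frac32-\frac1{2[\K:\Q]}\Bigr)\log p.
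$$
Put $\ell=\lfloor\log p\rfloor$. By~\eqref{eq:parseval} there is $j_0\in[p/3,2p/3]$ with $\sum_{|j-j_0|\le\ell}\E_\infty|y_j|^2\ll\ell/p$. If all entries of $\Delta$ have indices in this range, then Hadamard's inequality gives $\E_\infty\log|\Delta|\le-(3/2+o(1))\log p$. By~\eqref{eq:product}, $\Delta=0$.

So there is a non-zero polynomial $Q_0$ of degree at most $2$ such that, modulo $Z^p-1$, the coefficient of $Z^j$ in $Q_0\Upsilon$ vanishes for $|j-j_0|\le\ell-2$. Fix a good embedding. Scale $Q_0$ to be integral with non-zero reduction, and put $Q=(Z-z_0)Q_0$. By~\eqref{eq:rankone}, $Q\Upsilon$ has a reduction $W\in\ovF[Z]/(Z^p-1)$. By~\eqref{eq:F}, $F_1(Z,W)=0$, where $F_1(Z,Y)$ is the reduction of $Q^dF(\gamma Z,Y/Q)$.

The polynomials $F_1$ have bounded degree. In the ultraproduct they define $F_1\in\C[Z,Y]$, which is monic in $Y$, irreducible, and defines an admissible cover. Put $\partial=Z\,d/dZ$. The roots of $F_1$ span the solution space of a linear differential operator over $\C(Z)$. After multiplying it by a polynomial, we get
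$$
\cL=\sum_{i=i_0}^{i_1}Z^i\cL_i(\partial)
$$
such that $\cL Y$ lies in the differential ideal generated by $F_1(Z,Y)$ over $\C[Z]$. The roots of $F_1$ are Laurent series at $0$ and at $\infty$. So the non-zero indicial polynomials $\cL_{i_0}$ and $\cL_{i_1}$ have only integer roots.

These facts specialise to $\ovF$ for almost all $p$. Since $\partial$ is a derivation of $\ovF[Z]/(Z^p-1)$, we get $\cL W=0$ in this ring. Represent $W$ by a Laurent polynomial with exponents in $(j_0-p,j_0)$. Its exponents are at distance at least $\ell-3$ from both ends, so $\cL W=0$ also as a Laurent polynomial. If $W\ne0$, its least and greatest exponents are therefore roots modulo $p$ of $\cL_{i_0}$ and $\cL_{i_1}$. They lie in $(-2p/3,2p/3)$, so they are bounded.

In any case, $F_1(Z,W)=0$ is now an identity of Laurent polynomials of bounded degree. In the ultraproduct $F_1$ has a root in $\C(Z)$, a contradiction. In particular, (A) is proved.

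\subsection{The case where all embeddings are bad}
Here~\eqref{eq:product} no longer forces any coefficient to vanish. It does show that there are few blocks of consecutive coefficients. Fix an embedding. We may assume that its $\lambda=\nu/r$ is constant along the sequence. Let $g(j)\in\ovF$ be the reduction of $p^\lambda y_j$.

\begin{lemma}\label{lem:patterns}
There is an integer $C_1$ such that, for all $m\ge1$ and all $p$ in the sequence, there are at most $C_1^m$ vectors in $\ovF^{\,m}$ with the following property. For at least $p/2$ residues $j$, the vector $(g(j),\ldots,g(j+m-1))$ is a non-zero multiple of one of them.
\end{lemma}

\begin{proof}
Let $\Lambda_i$ be the lattice of those $z\in\kappa\gamma^i\K$ which are integral away from $p$ and satisfy the bound of Lemma~\ref{lem:bad}(ii) in every $p$-adic embedding. Put $\|z\|^2=p\,\E_\infty|z|^2$. By~\eqref{eq:product} and Lemma~\ref{lem:bad}(iii), $\|z\|\ge1$ for non-zero $z\in\Lambda_i$. As $\Lambda_i$ has rank $[\K:\Q]$, we get $\sum_{z\in\Lambda_i}e^{-\|z\|^2}\ll1$. Hence $\Lambda_0\times\cdots\times\Lambda_{m-1}$ has $e^{O(m)}$ elements with $\sum\|z_i\|^2\ll m$.

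By the unit theorem, we can multiply $\gamma^j$ by an $S$-unit of $\K$ to get a number $\eta_j$ whose absolute values at $S$ are bounded above and below. Then $\eta y_{j+i}/\eta_j\in\Lambda_i$ for a fixed positive integer $\eta$. By~\eqref{eq:parseval}, $\sum_{i<m}\|\eta y_{j+i}/\eta_j\|^2\ll m$ for at least half of the residues $j$. Finally, $\eta/\eta_j$ is a unit above $p$.
\end{proof}

Next we compute $g$. The polynomial $A=p^\lambda\sum c_jX^j$ lies in $\cO_0[X]$, and $A^r\equiv p^\nu\phi$ modulo $X^p-a$. Let $b$ be the root of $\phi$ to which $\gamma$ reduces. Let $b_0$ be the $p$th root of $a$ in $\Qur$ if there is one, and let $b_0=b$ otherwise. Then $a=b_0^p(1+p\theta)$, where $\theta$ is zero or a unit. Let $b_0(1+u)$ be a root of $X^p-a$ outside $\Qur$. Then $u$ is a uniformiser of $\Qur(u)$, and
$$
u^p=p(\theta-s),\qquad s=\sum_{0<i<p}\frac1p\binom piu^i.
$$
Modulo $p$, the polynomial $s$ is the truncation of $\log(1+u)$. We have
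$$
A(b_0(1+u))^r=u^{p\nu}\,\phi(b_0(1+u))\,(\theta-s)^{-\nu},
$$
so $A(b_0(1+u))$ is $u^{\lambda p+O(1)}$ times a unit. Reduce this equation for the unit to $\cO_0[u]/(u^{p-1})=\ovF[u]/(u^{p-1})$. This loses $O(1)$ in precision, which is regained on multiplying by the power of $u$. From now on $u$ is a variable and $x=1+u$, and we write $\phi$ for $\phi(bx)$. We have found $W\in\ovF[[u]]$ with
\begin{equation}\label{eq:W}
\sum_{j=0}^{p-1}g(j)x^j\equiv W\pmod{u^{p-1}},\qquad W^r=u^{p\nu}\phi\,(\theta-s)^{-\nu}.
\end{equation}

Work in $R=\ovF[u]/(u^p)=\ovF[x]/(x^p-1)$, with $\partial=x\,d/dx$. For bounded $l,i\ge0$, let $W_{l,i}\in R$ be the image of $\phi^l(\theta-s)^{-i}W$. Since $u\mid\phi$, we have $W_{l,0}=\phi^l\sum g(j)x^j$ for $l\ge1$. Since $\partial s=1-u^{p-1}$, equation~\eqref{eq:W} gives
\begin{equation}\label{eq:ode}
\partial W_{l,i}=(l+1/r)(\partial\phi)W_{l-1,i}+(i+\lambda)W_{l,i+1},\qquad l\ge1.
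\end{equation}
By induction on $i$, for $l>i$ the element $W_{l,i}$ is obtained from $\sum g(j)x^j$ by an operator of degree at most $l\deg\phi$ in $x$ and at most $i$ in $\partial$.

For $U\in R$, let $\widehat U\in\ovF[J]$ be the polynomial of degree less than $p$ with $U=\sum_j\widehat U(j)x^j$. Multiplication by $x$ corresponds to $J\mapsto J-1$, so multiplication by $s$ corresponds to $-d/dJ$. Put
$$
N=5C_1^2,\qquad k=2N,\qquad G=\widehat W_{k+1,k}.
$$
Then $(\theta+d/dJ)^iG=\widehat W_{k+1,k-i}$ for $i\le k$. So the derivatives of $G$ of order at most $k$ at $j\in\mathbb F_p$ are linear forms in the $g(j-l)$, $0\le l\le(k+1)\deg\phi$, whose coefficients are polynomials in $j$ of degree at most $k$.

We now apply Stepanov's method; compare its use for the truncated logarithm in~\cite{HB}. Fix a large $m$ and use Lemma~\ref{lem:patterns} for blocks of length $2m$. There are at most $C_1^{2m}$ vectors $\Theta(J,\eps)$ of polynomials of degree at most $k$ in each variable such that, for at least $p/2$ residues $j$, the vector
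$$
\bigl(G(j+\eps),\ldots,G(j+m+\eps)\bigr)
$$
is congruent modulo $\eps^k$ to a scalar multiple of one of the $\Theta(j,\eps)$.

We look for a non-zero form $\Pi$ of degree $Nm$ in $m+1$ variables whose partial derivatives of order less than $m$ vanish identically on every $\Theta$. There are $\binom{Nm+m}m\ge N^m$ unknowns and at most $C_1^{2m}4^m(kNm+1)^2$ linear conditions. So $\Pi$ exists for a fixed $m$, independent of $p$. The polynomial $\Pi(G(J),\ldots,G(J+m))$ has degree less than $Nmp$, and it has at least $p/2$ zeros of multiplicity at least $km=2Nm$. Therefore
\begin{equation}\label{eq:relation}
\Pi(G(J),\ldots,G(J+m))=0.
\end{equation}

Finally, write $W_{k+1,k}=s^{\rho'}\sum f_is^i$ with $f_0\ne0$, where $\rho'=\lambda p+O(1)$. Modulo $s^p$ we have $x=e^s$. By~\eqref{eq:ode}, in the ultraproduct $\rho'$ and the $f_i$ become, up to a common factor in the $f_i$, the exponent $\rho>0$ and the coefficients of
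$$
f(s)=\phi(be^s)^{k+1+1/r}(s-\theta)^{-k-\lambda}=\sum_{i\ge0}f_is^{\rho+i}.
$$
The polynomial attached to $1\in R$ is $1-J^{p-1}$. So the one attached to $s^{p-1-i}$ is $(-J)^i/i!$ for $0\le i<p-1$. Hence $G$ is a non-zero multiple of
$$
J^{p-1-\rho'}\sum_{i=0}^{p-1-\rho'}f_i\,(\rho'+1)\cdots(\rho'+i)\,J^{-i}.
$$
Here $p-1-\rho'\to\infty$, and $p-1-\rho'$ becomes $-\rho-1$ in the ultraproduct. Comparing coefficients in~\eqref{eq:relation} from the top, we obtain a non-trivial homogeneous relation over $\C$ among the series $\cG(J),\ldots,\cG(J+m)$ attached to $f$. This contradicts Lemma~\ref{lem:laplace}. Proposition~\ref{prop:HIT} and Theorem~\ref{thm:HIT} are proved. \qed

\section{Proof of Theorem~\ref{thm:back}}

Now $d=\deg h$. Suppose that the backward orbit of $\beta$ has infinitely many points in $\LL$. By K\"onig's lemma there are distinct $\beta_n\in\LL$ with $h(\beta_{n+1})=\beta_n$ for $n\ge0$. Their canonical heights tend to $0$, so their Weil heights are bounded and their degrees tend to infinity. Enlarging $\K$, we assume that $\beta_0\in\K$ and $\mu_{d!}\subset\K$. We first show that $h$ is special or a Latt\`es map.

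\subsection{The tower of fields}
Let $M_n$ be the Galois closure of $\K(\beta_n)/\K$, let $M=\bigcup M_n$ and let $G=\Gal(M/\K)$. The group $\Gal(M_n/M_{n-1})$ permutes fibres of $h$ within themselves, so its exponent divides $d!$. The first part of the next lemma adapts~\cite[Theorem~A]{FOZ}. We write $\rd$ for the root discriminant.

\begin{lemma}\label{lem:tower}
\begin{itemize}
\item[(i)] Only finitely many places ramify in $M/\K$.
\item[(ii)] There is $s$ with the following property. For each $m$ there is $n_m$ such that, for $n\ge n_m$, the group $\Gal(M_{n+m}/M_n)$ has at most $s$ generators, has order at most $(d!)^{ms}$, and is central in $\Gal(M_{n+m}/M_{n_m})$.
\item[(iii)] We have $\limsup\rd(M_n)/\rd(M_{n-1})>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that a place above a prime $\ell>d$ first ramifies in $M_n$. Its inertia groups there are tame, cyclic and contained in $\Gal(M_n/M_{n-1})$. Let $\tau$ generate one of them. We have $M\subseteq\Kab\K'$, where $\K'$ is generated by the radicals whose order modulo $\K^*$ divides a power of $d!$. An inertia element lifting $\tau$ fixes the roots of unity of such orders. By~\eqref{eq:conj}, its commutators with all elements generate a procyclic subgroup of $\Gal(\Kab\K'/\K)$. So the commutators $\sigma\tau\sigma^{-1}\tau^{-1}$ lie in a cyclic subgroup of $\Gal(M_n/M_{n-1})$, and $\tau$ has at most $d!$ conjugates.

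Hence $\tau$ is an inertia element at a proportion at least $1/d!$ of the places of $M_n$ above the given one. Let $\beta'$ be a conjugate of $\beta_n$ moved by $\tau$. At each of these places, either $|\beta'|>1$ or $|\tau\beta'-\beta'|<1$, and the ramification index over $\K$ is at most $d!$. Thus $\log\ell\ll\hgt(\beta')+\hgt(\tau\beta'-\beta')\ll1$.

(ii) Let $G'=\Gal(M/M\cap\Kab)$ be the closed commutator subgroup. It is abelian, and $G$ acts on it through $\chi\equiv1\pmod{d!}$. So $G$ is the product of its pro-$p$ Sylow subgroups, $p\le d$. By (i) and Hermite's theorem, $G$ has finitely many open subgroups of each index. Hence each Sylow subgroup, and $G$ itself, is finitely generated. So $G'$ is the normal closure of finitely many commutators. All its closed subgroups are normal in $G$, so it is finitely generated too.

Let $s$ be the total number of generators of $G'$ and $G/G'$. A finite subquotient of $G$ of exponent $e$ has at most $s$ generators and order at most $e^s$. In particular, the centraliser in $G$ of $\Gal(M_{n+m}/M_n)$ has index bounded in terms of $m$. There are finitely many such subgroups, which gives $n_m$.

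(iii) Put $F_n=M_n\cap\Kab$, and let $e$ be the exponent of $\Gal(M_n/F_n)$. The action on this group factors through $\Gal(F_n/\K)$, so $\mu_e\subset F_n$. Hence $\log[M_n:\K]\ll1+\log[F_n:\K]$.

Let $\mathfrak f$ be the conductor of $F_n/\K$. By class field theory, $[F_n:\K]\ll\mathrm N\mathfrak f$. At each prime, at least half of the characters of $\Gal(F_n/\K)$ have the largest conductor exponent. So the conductor--discriminant formula gives $\log\mathrm N\mathfrak f\ll\log\rd(F_n)$. Thus $\log\rd(M_n)\gg\log[M_n:\K]$ for large $n$. On the other hand, $M_i\ne M_{i-1}$ for at most $\log_2[M_n:\K]$ indices $i\le n$. So the increments of $\log\rd(M_n)$ cannot tend to $0$.
\end{proof}

By (i) and (iii) there are a prime $p$, an embedding $\ovQ\subset\C_p$ and an infinite set $\mathcal N$ such that the fields $k_n=M_n\Qur$ satisfy $\delta(k_n/k_{n-1})\gg1$ for $n\in\mathcal N$. In particular $\delta(k_n/k_0)\to\infty$ and $e(k_n)\to\infty$. Let $\varpi_n$ be a uniformiser of $k_n$, and put $z_\sigma=\sigma\varpi_n/\varpi_n-1$ for $\sigma\in\Gal(k_n/k_0)$.

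The different of $k_n/k_0$ is generated by $\prod_{\sigma\ne1}\varpi_nz_\sigma$, so $\prod_{\sigma\ne1}|z_\sigma|\to0$. Also $|z_\sigma|\ge p^{-1/(p-1)}$ for $\sigma\ne1$, see~\cite[Chapter~IV, \S2, Exercise~3]{Ser}. If $c=p^{-\vartheta}$ with $0<\vartheta\le1$, then $\max\{c,|z_\sigma|\}\le|z_\sigma|^\vartheta$ for $\sigma\ne1$. Therefore
\begin{equation}\label{eq:deep}
\prod_{\sigma\in\Gal(k_n/k_0)}\max\{c,|z_\sigma|\}\longrightarrow0\qquad\text{for every }0<c<1.
\end{equation}
The extension $k_n/k_{n-1}$ has bounded degree. So the same formula for its different gives a constant $c_1<1$ and, for large $n\in\mathcal N$, an element
$$
1\ne\tau_n\in\Gal(k_n/k_{n-1})\subseteq\Gal(M_n/M_{n-1})\qquad\text{with}\quad|z_{\tau_n}|\le c_1.
$$

\subsection{Passage to a function field}
Choose $\sigma_n\in G$ such that $\tau_n$ moves $\sigma_n\beta_n$. In the ultrapower of $\ovQ$ over $\mathcal N$ put
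$$
x_m=(\sigma_n\beta_{n+m})_n,\qquad x=x_0,\qquad x'=(\tau_n\sigma_n\beta_n)_n.
$$
Then $x$ is transcendental over $\ovQ$, $h(x_{m+1})=x_m$, $h(x')=h(x)$ and $x'\ne x$. Let $\Omega$ be the algebraic closure of $\ovQ(x)$ in the ultrapower. Let $E$ be the intersection of $\Omega$ with the ultraproduct $\mathcal M$ of the $M_n$, and let $\widehat E$ be the Galois closure of $\ovQ E$ over $\ovQ(x)$.

By Lemma~\ref{lem:tower}(ii), the extension $\mathcal M(x_m)/\mathcal M$ is abelian, with at most $s$ generators. Since $E$ is algebraically closed in $\mathcal M$, the same is true of $E(x_m)/E$. Hence
\begin{equation}\label{eq:abelian}
\widehat E(x_m)/\widehat E\text{ is abelian, and its Galois group has at most }s\text{ generators}.
\end{equation}

We show that these extensions have unbounded degree, using radii of convergence at generic points in the sense of Dwork. Let $\|\cdot\|$ be an absolute value on $\Omega$ extending the chosen one on $\ovQ$. For $y\in\Omega$ put
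$$
\varrho(y)=\inf_{a\in\ovQ}\|y-a\|,\qquad y^{[i]}=\frac1{i!}\frac{d^iy}{dx^i},\qquad T_y(Z)=\sum_{i\ge0}y^{[i]}Z^i.
$$
The map $y\mapsto T_y$ is a ring homomorphism. Each $T_y$ has positive radius of convergence, by the implicit function theorem. The restriction of $\|\cdot\|$ to $\ovQ(x)$ is a point $\xi$ of the Berkovich line.

\begin{lemma}\label{lem:disc}
Suppose that $\xi\in\cJ_p$. Then $\|x'-x\|\le c_1\varrho(x)$. Moreover, there is $R>0$, depending only on $\xi$, such that $T_y$ converges for $|Z|<R$ for all $y\in E$.
\end{lemma}

\begin{proof}
Fix $y\in E$. For a suitable number field $\K_1$ with $M_{n_1}\subseteq\K_1\subset M$, the field $E_1=\K_1(x,x',y)$ is the function field of a curve $\cC$ over $\K_1$. The inclusion $E_1\subset\mathcal M$ gives, for almost all $n$, points $P_n\in\cC(M_n)$ with $x(P_n)=\sigma_n\beta_n$ and $x'(P_n)=\tau_nx(P_n)$. The last equation also holds for the conjugates of $P_n$ over $\K_1$, because $\tau_n$ is central in $\Gal(M_n/\K_1)$. By Lemma~\ref{lem:equi}, we may replace the $P_n$ by such conjugates so that $|f(P_n)|\to\|f\|$ for all $f\in\ovQ E_1$.

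Let $\mathbf k$ be the field of bounded sequences in $\C_p$ modulo those which tend to $0$ along the ultrafilter. It is complete and algebraically closed, and $f\mapsto(f(P_n))_n$ embeds $\ovQ E_1$ isometrically in it.

Each $b\in k_n$ is uniquely $f_b(\varpi_n)$ with $f_b\in k_0[X]$ of degree less than $[k_n:k_0]$. Put $\Phi_nb=f_b(\varpi_n(1+z))$. The non-zero terms of $f_b(\varpi_n)$ have distinct absolute values. So this polynomial in $z$ has constant term $b$, and all its coefficients are bounded by $|b|$. Its value at $z_\sigma$ is $\sigma b$. The map $\Phi_n$ is additive. The polynomial $\Phi_nb\cdot\Phi_nb'-\Phi_n(bb')$ is $\prod_\sigma(z-z_\sigma)$ times a polynomial with coefficients bounded by $|bb'|$.

By~\eqref{eq:deep}, the coefficientwise limit of $\Phi_n(f(P_n))$ therefore defines a ring homomorphism $\Phi:E_1\to\mathbf k[[z]]$. It satisfies
$$
(\Phi f)(0)=f,\qquad|(\Phi f)(z)|=\|f\|\ \text{ for }|z|<1,\qquad(\Phi x)(z_*)=x',
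$$
where $z_*=(z_{\tau_n})_n$ and $|z_*|\le c_1$.

Write $\Phi x=x+\sum_{i\ge1}a_iz^i$. For non-zero $A\in\K[X]$, the series $A(\Phi x)$ has no zero in the open unit disc. So $\Phi x$ takes no value in $\ovQ$ there, and its Newton polygon shows that $|a_i|\le\varrho(x)$ for all $i$. This gives $\|x'-x\|\le c_1\varrho(x)$.

Let $\eps>0$ be the distance from $x$ to the other points of $h^{-1}(h(x))$. It depends only on $\xi$. Some $i$ has $|a_i|c_1^i\ge\eps$, and this $i$ is bounded in terms of $\xi$. Hence $|(\Phi x)'(z_1)|\ge\eps'$ for some $z_1$ with $|z_1|\le c_1$, where $\eps'>0$ depends only on $\xi$. So $\Phi x$ has an analytic inverse on the open disc of radius $R=\eps'^2/\varrho(x)$ about $(\Phi x)(z_1)$.

The composite of $\Phi y$ with this inverse is bounded by $\|y\|$. By the chain rule, its Taylor coefficients at the centre are $(\Phi y^{[i]})(z_1)$. Cauchy's inequality gives $\|y^{[i]}\|R^i\le\|y\|$.
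\end{proof}

Fix $\xi\in\cJ_p\setminus\PP^1(\ovQ)$ and an extension $\|\cdot\|$ of it to $\Omega$. By total invariance, the restriction of $\|\cdot\|$ to $\ovQ(x_m)$ also lies in $\cJ_p$. Apply Lemma~\ref{lem:disc} through an automorphism of $\Omega/\ovQ$ which sends $x$ to $x_m$. We get $Z_0$ with $0<\|Z_0\|\le c_1\varrho(x_m)$ and $h(x_m+Z_0)=h(x_m)$.

Let $m\ge1$. The series $h(x_m+Z)=x_{m-1}+\sum_{i\ge1}h_iZ^i$ converges and takes no value in $\ovQ$ for $|Z|<\varrho(x_m)$. So $\|h_i\|\varrho(x_m)^i\le\varrho(x_{m-1})$. From $h_1=-\sum_{i\ge2}h_iZ_0^{i-1}$ we obtain $\|h'(x_m)\|\varrho(x_m)\le c_1\varrho(x_{m-1})$. By the chain rule,
\begin{equation}\label{eq:contract}
\varrho(x_m)\le c_1^m\varrho(x)\,\|dx_m/dx\|.
\end{equation}

Next apply Lemma~\ref{lem:disc} to all extensions of $\xi$. We see that $T_y$ converges for $|Z|<R$ whenever $y$ lies in a conjugate of $E$ over $\ovQ(x)$. These conjugates generate $\widehat E$ as a $\ovQ$-algebra, so the same holds for all $y\in\widehat E$.

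Suppose that the increasing fields $\widehat E(x_m)$ have bounded degree over $\widehat E$. Then they all lie in some $\widehat E[x_{m_0}]$, whose elements have a common radius of convergence $R'>0$. This applies to $x_m$ and to $1/(x_m-a)$ for $a\in\ovQ$. So $T_{x_m}$ takes no value in $\ovQ$ for $|Z|<R'$, whence $\|dx_m/dx\|R'\le\varrho(x_m)$. For large $m$ this contradicts~\eqref{eq:contract}. Thus $[\widehat E(x_m):\widehat E]\to\infty$.

The group $\Gal(\Omega/\widehat E)$ is normal in $\Gal(\Omega/\ovQ(x))$. So the orbit of $x_m$ under it is a block in the fibre of $h^{(m)}$ over $x$. By L\"uroth's theorem, this block is the generic fibre of a rational function $A$ with $h^{(m)}=A'\circ A$. By~\eqref{eq:abelian}, the monodromy group of $A$ has a regular abelian normal subgroup with at most $s$ generators. By Lemma~\ref{lem:affine}, $h$ is special or a Latt\`es map.

\subsection{Latt\`es maps}
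It remains to exclude the case where $h\circ\varphi=\varphi\circ\psi$ is a Latt\`es map and all $\beta_n$ lie in $\Kr$. Take a fixed point of $\psi$ as the origin of $\mathcal E$, so that $\psi$ is an isogeny, and assume that everything is defined over $\K$. By compactness there are points $P_n\in\varphi^{-1}(\beta_n)$ with $\psi(P_{n+1})=P_n$. The fields $\Kr(P_n)$ increase and have bounded degree over $\Kr$. After enlarging $\K$, we thus have $P_0\in\mathcal E(\K)$ and $P_n\in\mathcal E(\Kr)$ for all $n$.

The differences of the conjugates of $P_n$ lie in the kernel of $\psi^n$, and their number is unbounded. So the $p$-power torsion of $\mathcal E(\Kr)$ is infinite for some $p\mid d$. Let $T\ne0$ be its Tate module, and let $U\subseteq\Gal(\Kr/\K^c)$ be the open subgroup acting trivially on $T/p^2T$.

The $p$-adic cyclotomic character has open image, so it takes an integer value $c>1$. By~\eqref{eq:conj}, every $u\in U$ is conjugate to $u^c$ on $T$. So the eigenvalues of $u$ are roots of unity. They are congruent to $1$ modulo $p^2$, hence equal to $1$. The abelian group $U$ therefore fixes a non-zero vector of $T$. Then $\mathcal E$ has infinite torsion over the cyclotomic closure of a number field, contrary to Ribet's theorem~\cite{Rib}. \qed

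\section{Proof of Theorem~\ref{thm:main}}

We first check that $h^{(2)}$ has at least three distinct zeros and poles. If not, then $\Sigma=h^{-1}(\{0,\infty\})$ and $h^{-1}(\Sigma)$ both consist of two totally ramified points of $h$. There are at most two such points, so $h^{-1}(\Sigma)=\Sigma$. Then $h$ is conjugate to $X^{\pm d}$, which is excluded.

So in both cases of the theorem $h^{(k_0)}$ has at least three zeros and poles. By the Riemann--Hurwitz formula it has a branch point outside $\{0,\infty\}$. By Theorem~\ref{thm:HIT}, only finitely many $\beta\in\PP^1(\LL)$ satisfy $h^{(k_0)}(\beta)\in\Gamma_B$. If $\alpha\in\LL$ and $h^{(k)}(\alpha)\in\Gamma_B$ with $k\ge k_0$, then $h^{(k-k_0)}(\alpha)$ is one of these points. Theorem~\ref{thm:back} completes the proof. \qed

\section{Comments}\label{sec:comm}

The conditions on $h$ in Theorem~\ref{thm:main} are necessary. Let $\Gamma=\U$, and let $\K$ be large enough in terms of $h$. If $h$ has only two zeros and poles, then $h=L^d$ for a M\"obius transformation $L$ over $\K$, and $\cS_h(1)$ contains all finite points of $L^{-1}(\U)$. If $h$ is special, take a root of unity with infinite backward orbit. After conjugation, this orbit consists of radicals, or of numbers $u+u^{-1}$ with $u$ a radical. So $\cS_h(2)$ is infinite.

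We expect that the bound on the height can be dropped in Theorems~\ref{thm:main} and~\ref{thm:HIT}, but we have not proved this. Without it, Theorem~\ref{thm:HIT} would contain the Siegel--Mahler theorem on $S$-unit equations, and the estimate~\eqref{eq:parseval} is too weak for that. We also do not know whether $\Gamma_B$ can be replaced by the set of all radicals of height at most $B$. Finally, Theorem~\ref{thm:back} uses that only primes up to $d$ divide the degrees in a backward orbit. It does not decide whether a non-special $h$ has finitely many preperiodic points in $\Kr$.

\end{document}
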